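# The diameter of robust scale-free spatial networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random graphs whose vertices have positions on a torus of volume $n$ and power-law weights, and whose edge probabilities decay polynomially with distance. Examples are hyperbolic random graphs at positive temperature, geometric inhomogeneous random graphs and age-based spatial preferential attachment networks. In the robust regime typical distances in these graphs are of order $\log\log n$. The order of the diameter, however, has been known only at zero temperature, where long edges are absent. We show that the diameter is of order $\log n$, and that after division by $\log n$ it converges in probability to a positive constant. The proof replaces a geodesic by its trace on a sequence of regions, resembling a construction of Jacob and Mörters, and interpolates between two estimates for the probability of a trace.

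*MSC classification:* Primary 05C80; secondary 05C12, 60K35.

*Keywords:* Spatial network, scale-free network, hyperbolic random graph, diameter, robustness, long-range percolation.

## 1. Motivation

Many real networks combine power-law degrees with strong clustering. A simple way to obtain both features is to give each vertex a weight and a position, and to favour edges between vertices that are heavy or close. This principle underlies hyperbolic random graphs [16], geometric inhomogeneous random graphs [3], scale-free percolation [6] and age-based spatial preferential attachment [10]. If the weights are sufficiently heavy-tailed, these networks are *robust*: their giant component survives percolation with any positive retention probability [6, 12]. Two typical vertices of the giant component are then at distance of order $\log\log n$, see [4, 11].

The *diameter* is the largest distance between two vertices of the same component. It is determined by a few atypical vertices and is less well understood. For hyperbolic random graphs at zero temperature, polylogarithmic bounds were proved by Kiwi and Mitsche [15] and by Friedrich and Krohmer [9], and the order $\log n$ by Müller and Staps [18]. Benjert, Lakis, Lengler and Ravi [1] extended the last result to zero-temperature geometric inhomogeneous random graphs in every dimension.

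At zero temperature the edges are determined by the vertices, so paths can be confined by geometric barriers. At positive temperature an edge can jump over any barrier. To our knowledge the best upper bound there is the polylogarithmic one of Bringmann, Keusch and Lengler [4], and convergence of the rescaled diameter has not been proved for any of these models. We settle both questions at positive temperature, for a class of models that also contains age-based preferential attachment.

The main obstacle is clustering. In a non-spatial graph, each vertex of a long path has a nearly independent chance to connect to the core of heavy vertices. In a spatial graph, the absence of a few heavy vertices can cut off a whole neighbourhood. Indeed, the size of a finite component has only a stretched exponential tail [14]. An argument that just counts vertices therefore cannot give the order $\log n$.

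Our approach has a parallel in the work of Jacob and Mörters [13] on the robustness of degree-based spatial preferential attachment, which does not treat the diameter. To cope with correlations along a path, they start from a geodesic, surround its vertices by *regions*, and retain only the *trace* of the path, namely its successive exits from these regions. The absence of shortcuts then lets them estimate the pieces separately. Our decomposition of a geodesic is similar, and we use their way of joining heavy vertices through light *connectors*. Their final tool, the BK inequality, is not available to us, because our events are not monotone and several of them may rely on the same empty part of space. We replace it by an interpolation argument.

## 2. The network models

Let $\mathbb T_n$ be the $d$-dimensional torus of volume $n$. The vertices $u=(x_u,w_u)$ of the graph $G_n$ form a Poisson process on $\mathbb T_n\times[1,\infty)$ with intensity $\nu_n(du)=dx\,f_n(w)\,dw$, where $f_n$ is a probability density. We call $w_u$ the *weight* of $u$ and write $|u-v|$ for the distance between the positions of $u$ and $v$. Given the vertices, each pair is joined independently with probability $p_n(u,v)$.

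Fix $\delta>1$, $\sigma\in[0,1]$ and $\tau>2$. We assume that, with constants independent of $n$,

$$
\begin{gathered}
f_n(w)\le Cw^{-\tau}\ \text{ for all } w,\qquad f_n(w)\ge cw^{-\tau}\ \text{ for } w\le n^{1/(\tau-1)},\\
p_n(u,v)\asymp 1\wedge\Big(\frac{(w_u\vee w_v)(w_u\wedge w_v)^\sigma}{|u-v|^d}\Big)^{\delta}.
\end{gathered}\tag{1}
$$

We work throughout in the regime

$$
2<\tau<2+\max\{\sigma,1/\delta\}.\tag{2}
$$

Up to boundary cases this is the robust regime [6, 12]. Assumption (1) suffices for the order of the diameter. For the limit theorem we consider two more specific settings.

**Standard models.** Here $f_n(w)=(\tau-1)w^{-\tau}$, and $p_n(u,v)$ is a function of $|u-v|$, $w_u$ and $w_v$ which satisfies (1) and does not depend on $n$. The choice $\sigma=1$ gives geometric inhomogeneous random graphs, $\sigma=0$ gives the soft Boolean model, and $\sigma=\tau-2$ gives age-based spatial preferential attachment after rescaling. The same definition on $\mathbb R^d$ yields a locally finite graph $G_\infty$, the *limit model*.

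**Hyperbolic random graphs.** Fix $\alpha\in(\frac12,1)$, $\lambda>0$ and a temperature $T\in(0,1)$, and put $R=2\log(n/\lambda)$. Place a Poisson number of points, with mean $n$, in a hyperbolic disc of radius $R$, with uniform angles and radial density proportional to $\sinh(\alpha r)$. Join points at hyperbolic distance $d_H$ with probability $(1+e^{(d_H-R)/(2T)})^{-1}$.

We identify the circle of angles with $\mathbb T_n$ and put $w=e^{(R-r)/2}$. Then (1) holds with $d=\sigma=1$, $\tau=2\alpha+1$ and $\delta=1/T$, see [3] or the appendix. The limit model is the standard one with

$$p_\infty(u,v)=\Big(1+\Big(\frac{\pi|u-v|}{\lambda w_uw_v}\Big)^\delta\Big)^{-1}.$$

## 3. Statement of the main results

Let $\operatorname{diam}G_n$ be the largest finite graph distance in $G_n$.

**Theorem 1.** *Under (1) and (2) there is a constant $K$ such that*
$$\mathbb P(\operatorname{diam}G_n>K\log n)=O(1/n).$$

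The *eccentricity* $\operatorname{ecc}(u)$ is the supremum of the graph distances from $u$ to the vertices of its component. Add to $G_\infty$ a vertex $o$ at the origin, with an independent weight of the same law as the others, and put
$$q_k=\mathbb P\big(k\le \operatorname{ecc}(o)<\infty\big).$$

**Theorem 2.** *Consider a standard model satisfying (2), or a hyperbolic random graph. Then*

*(a) the limit $\mu=-\lim_{k\to\infty}\frac1k\log q_k$ exists and lies in $(0,\infty)$;*

*(b) in probability,*
$$\frac{\operatorname{diam}G_n}{\log n}\longrightarrow\frac2\mu .$$

**Remark 3.** The graph has exactly $n$ vertices with probability of order $n^{-1/2}$, so the logarithmic upper bound also holds with high probability for models with a fixed number of vertices. The lower bound in Theorem 2 is realised in the component of the heavy vertices. The factor $2$ comes from two long appendages at the ends of a longest geodesic. This picture is familiar from non-spatial graphs [2, 8], where the rate is computed from a branching process.

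**Remark 4.** We do not compute $\mu$ explicitly. Our proof of its existence uses long edges, so convergence at zero temperature is not covered.

## 4. Basic tools and proof strategies

We write $G$ for $G_n$, and allow $n=\infty$ in estimates that do not involve $\log n$.

**Layers and added vertices.** The *layer* $L_j$, $j\ge0$, consists of the vertices with weight in $[2^j,2^{j+1})$. The subgraph induced by $L_0\cup\dots\cup L_j$ is denoted by $G^j$. For a finite set $X$, let $\mathbb P_X$ be the law of the graph with the vertices of $X$ added. All other vertices are called *Poisson vertices*. By Mecke's formula [17], the expected number of tuples of distinct vertices with a given property is the integral of the corresponding $\mathbb P_X$-probability.

**Explorations.** An exploration starts from added vertices and repeatedly *processes* a known vertex, that is, reveals its neighbours, or those in prescribed layers. No vertex is processed twice. Given the past, the undiscovered Poisson vertices form a Poisson process of intensity at most $\nu_n$, and their edges to unprocessed vertices have the original law. The edge through which a Poisson vertex is first found is a *discovery edge*. By Lemma 13 in the appendix, long discovery edges are polynomially unlikely, with exponent
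$$\kappa=\tfrac12\min\{\delta-1,\tau-2\}.$$

**The law of a finite component.** Consider a model as in Theorem 2. For a finite connected rooted graph $H$, whose vertices have positions and weights, put

$$
\begin{aligned}
N_n(H)&=\int\Big(1-\prod_{u\in H}(1-p_n(u,v))\Big)\nu_n(dv),\\
\psi_n(H)&=e^{-N_n(H)}\prod_{u\in H}f_n(w_u)\prod_{\text{edges}}p_n(u,v)\prod_{\text{non-edges}}(1-p_n(u,v)).
\end{aligned}\tag{3}
$$

By Mecke's formula, the component of an added vertex at the origin has density $\psi_n$ on finite graphs. The reference measure $dH$ integrates over the weight of the root and over the unordered set of other vertices, and sums over edge sets. Likewise, induced copies of $H$ with exactly $h$ outside neighbours have density $\psi_n(H)N_n(H)^h/h!$ per unit volume.

### 4.1. The logarithmic bound: strategy of proof

Vertices whose weight exceeds a large power of $\log n$ form a core of diameter $O(\log\log n)$. We have to show that a geodesic of length $k$ which stays away from this core has probability $e^{-ck}$.

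We cover the geodesic by graph balls, called regions. A region has no short connection to the layer above its heaviest vertex. If it has $m$ vertices and top layer $j$, this has a cost which is superpolynomial in $2^jm$. Regions far apart on the geodesic cannot share this cost, because sharing would create a shortcut.

This estimate requires prescribed centres, and summing over centres at distance $2^{b/d}$ loses a factor $2^b$. An exploration shows that such a displacement has probability of order $2^{-\kappa b}$, but does not see the cost of the regions. We combine the two as follows. Suppose that events $F(b)$, $b\in\mathbb N_0^s$, satisfy

$$\mathbb P(F(b))\le\prod_i y_i2^{-\kappa b_i}\qquad\text{and}\qquad \mathbb P(F(b))\le\prod_i y_i'2^{b_i},$$

where $y_i\ge1$. Put $\theta=\kappa/(2+2\kappa)$. Raise the two bounds to the powers $1-\theta$ and $\theta$ and multiply. As $(1-\theta)\kappa-\theta=\kappa/2$, we can sum over $b$ and obtain

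$$
\mathbb P\Big(\bigcup_bF(b)\Big)\le\prod_i Cy_i(y_i')^\theta.\tag{4}
$$

### 4.2. The limit theorem: strategy of proof

Finite components can be joined by long edges at polynomial cost. This makes $q_k$ almost supermultiplicative, and also produces the appendages needed for the lower bound. For the upper bound we show that a long appendage has a thin cross-section near its end. Deleting the cross-section turns it into a finite component, at a cost of $n^{o(1)}$.

**Summary of notation.** We put $\ell=\log n$ and take $n$ large. The ball and sphere of radius $k$ around $u$ in the graph distance are $B(u,k)$ and $S(u,k)$. The total weight of a set $H$ is $W(H)$, so that $|H|\le W(H)$. Constants $c,C$ depend only on the model and may change from line to line. The *$v$-cubes* are the cubes of the nested dyadic partitions of space whose volume lies in $(2^{-d}v,v]$. We write *whp* for "with probability tending to one".

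## 5. Proof of the logarithmic bound

### 5.1. Connections between heavy vertices

By (2) we can fix $\varepsilon\in(0,\frac13)$ such that one of the following holds:

- *the direct case:* $\tau-2+3\varepsilon\le\sigma$;
- *the connector case:* $\delta(\tau-2+3\varepsilon)\le1-3\varepsilon$.

Put $V(w)=w^{\tau-1+3\varepsilon}$. Let $z,z'$ have weights at least $w$, with $|z-z'|^d\le CV(w)$. In the direct case they are adjacent with probability at least $c$. In the connector case, consider the Poisson vertices of $L_0$ which lie in the $w$-cube of $z$ and are adjacent to both $z$ and $z'$. Their number is Poisson with mean at least

$$
cw\,(w/V(w))^\delta\ge cw^{3\varepsilon}.\tag{5}
$$

This is the form that the two-connection lemma of [13] takes here. The next lemma is the usual construction of a hierarchical core, compare [4, 13]. Put $J=\lceil\frac2\varepsilon\log_2\ell\rceil$ and call the vertices outside $G^J$ *hubs*.

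**Lemma 5.** *With probability $1-O(1/n)$, any two hubs are at graph distance at most $C\log\ell$.*

*Proof.* Define $w_*$ by $V(w_*)=n$, and consider a vertex of weight $w\in[2^J,w_*]$. The number of vertices in its $V(w)$-cube with weight in $[w^{1+\varepsilon},2w^{1+\varepsilon}]$ is Poisson, with mean at least
$$cV(w)w^{-(1+\varepsilon)(\tau-1)}\ge cw^\varepsilon.$$
In either case, the given vertex is within graph distance two of one of them, except with probability $2e^{-cw^\varepsilon}\le2e^{-c\ell^2}$.

Two vertices of weight at least $w_*$ have a common neighbour, except with probability $\exp(-cw_*^{3\varepsilon})$. In the direct case we look for one with weight in $[w_*,2w_*]$, and otherwise we use (5).

By Mecke's formula, these statements hold for all vertices and pairs with probability $1-O(1/n)$. Every hub then reaches weight $w_*$ in $O(\log\ell)$ steps. ∎

The next lemma shows that heavy vertices which are far apart in the graph must pay separately for being cut off from the next layer.

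**Lemma 6.** *Let $8^j\le n$ and let $z_1,\dots,z_s$ be added vertices in $L_j$, at arbitrary positions. The probability that they are at graph distance at least three from each other and from $L_{j+1}$ is at most $\exp(Cs-cs2^{\varepsilon j})$. This remains true if further vertices are added.*

*Proof.* The event is decreasing, so further added vertices can be ignored. Put $w=2^j$. We call the $V(w)$-cubes *cells* in the direct case, and the $w$-cubes in the connector case. Suppose that the $z_i$ occupy $h$ cells.

At least $(s^2/h-s)/2$ pairs share a cell, and each such pair is adjacent with probability at least $c$. Hence the probability that none is adjacent is at most $\exp(-c(s^2/h-s))$. Now select one $z_i$ in each occupied cell. The rest of the argument uses no edges between the $z_i$.

In the direct case, a selected vertex has no neighbour in $L_{j+1}$ within its cell with probability at most $\exp(-cw^{3\varepsilon})$. These events are independent for different cells.

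In the connector case, give each selected vertex $z$ a partner $z'$ in its $V(w)$-cube. Take another selected vertex if there is one, and otherwise a vertex of $L_{j+1}$. The latter fails to exist with probability at most $\exp(-cw^{3\varepsilon})$, independently for different cubes. Given $L_{j+1}$, look in the cell of each $z$ for a connector to its partner. The cells are disjoint, so these searches are independent, and by (5) each fails with probability at most $\exp(-cw^{3\varepsilon})$.

In both cases the probability in question is at most
$$2^h\exp\big(cs-cs^2/h-chw^{3\varepsilon}\big).$$
It remains to note that $h\le s$ and $s^2/h+hw^{3\varepsilon}\ge sw^\varepsilon$. ∎

### 5.2. The cost of regions

Put $\eta=\varepsilon/(\varepsilon+3)$.

**Proposition 7.** *Let $8^j\le n$ and $\rho\in\mathbb N\cup\{\infty\}$. Let $X_1,\dots,X_s$ be disjoint subsets of a finite set $X$, let $u_i\in X_i$, and let $m_i\ge|X_i|$ be integers. Let $E$ be the event that the balls $U_i=B(u_i,\rho)$ have the following properties:*

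*(i) they are at graph distance at least three from each other;*

*(ii) each $U_i$ meets $L_j$, and all vertices within distance two of $U_i$ lie in $G^j$;*

*(iii) $U_i\cap X=X_i$ and $|U_i\setminus X|=m_i$.*

*Then*
$$\mathbb P_X(E)\le\prod_{i=1}^sC\exp\big(-c(2^jm_i)^\eta\big).$$

*Proof.* On $E$, the union of the balls lies in $G^j$ and has no neighbour in $L_{j+1}$. Lemma 14 in the appendix gives

$$
\mathbb P_X(E)\le2\exp\Big(-c4^{-j}\sum_im_i\Big).\tag{6}
$$

For a second bound, choose $z_i\in U_i\cap L_j$. Let $b_i\ge0$ be the least integer such that $z_i$ is within spatial distance $2^{b_i/d}$ of $X_i$. Let $F(b)$ be the event that $E$ occurs with these values.

Explore the balls in turn. In round $i$, run a breadth-first search to depth $\rho$ from $u_i$ in $G^j$, using only $X_i$ and undiscovered Poisson vertices. Give up if more than $2m_i$ vertices are found. On $E$, this round finds exactly $U_i$. The path to $z_i$ in the search tree, after its last visit to $X_i$, consists of at most $2m_i$ discovery edges. If $b_i\ge1$, one of them has length at least $2^{(b_i-1)/d}/(2m_i)$. Applying Lemma 13 in each round,

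$$\mathbb P_X(F(b))\le\prod_iC(2^jm_i)^C\,2^{-\kappa b_i}.$$

On the other hand, $z_i$ is either one of at most $m_i$ added vertices, or a Poisson vertex in a given set of volume at most $Cm_i2^{b_i}$. By (i), (ii), Mecke's formula and Lemma 6,

$$\mathbb P_X(F(b))\le\prod_iCm_i\,2^{b_i}\exp(-c2^{\varepsilon j}).$$

Hence (4) yields

$$
\mathbb P_X(E)\le\prod_iC(2^jm_i)^C\exp(-c2^{\varepsilon j}).\tag{7}
$$

Take the geometric mean of (6) and (7), and use
$$m4^{-j}+2^{\varepsilon j}\ge(m4^{-j})^\eta\,2^{\varepsilon j(1-\eta)}=(2^jm)^\eta.$$
The polynomial factors are absorbed by changing the constants. ∎

**Definition 8.** Given an integer $r\ge4$, the *height* $j(u)$ of a vertex $u$ is the least $j\ge0$ with $B(u,r+2j+2)\subset G^j$. If the height is finite, the *region* of $u$ is $U(u)=B(u,r+2j(u))$.

A region of height $j$ has property (ii). Indeed, for $j\ge1$ minimality shows that it is not contained in $G^{j-1}$, and for $j=0$ it contains $u\in L_0$.

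### 5.3. The trace of a geodesic

**Proposition 9.** *There is a constant $r$ such that, whenever $8^I\le n$ and $k\ge2(r+2I+2)$, every added vertex $o$ satisfies*
$$\mathbb P_{\{o\}}\big(\operatorname{ecc}(o)\ge k,\ B(o,k)\subset G^I\big)\le e^{-k/(2r)}.$$

*Proof.* We choose $r$ at the end. The constants $c,C$ do not depend on it.

On the event in question, take a geodesic $\gamma(0),\dots,\gamma(k)$ starting at $o$. For $t<k/2$ the height of $\gamma(t)$ is at most $I$. Starting from $t_0=0$, define
$$u_i=\gamma(t_i),\qquad j_i=j(u_i),\qquad\rho_i=r+2j_i,\qquad t_{i+1}=t_i+\rho_i,$$
and stop at the first $s$ with $t_s\ge k/2$. The sequence $u_0,\dots,u_s$ is the *trace* of $\gamma$.

Let $X=\{u_0,\dots,u_{s-1}\}$. For $i<s$ put $X_i=U(u_i)\cap X$ and $m_i=|U(u_i)\setminus X|$. As $\gamma$ is a geodesic,
$$X_i=\{u_{i'}\in X:|t_{i'}-t_i|\le\rho_i\},$$
so the indices occurring in $X_i$ are determined by the heights. The region $U(u_i)$ meets $\gamma$ in a segment of length at least $r$, on which the points of $X$ are at least $r$ apart. Therefore
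$$m_i\ge r-1,\qquad |X_i|\le m_i,\qquad \rho_i\le|U(u_i)|\le2m_i.$$

Fix $s$ and the *type* $(j_i,m_i)_{i<s}$. Let $b_i\ge0$ be the least integer with $|u_{i+1}-u_i|^d\le2^{b_i}$. Let $F(b)$ be the event that there is a trace of this type with these values.

**First estimate: following the trace at random.** Put $v_0=o$. In round $i$, run a breadth-first search from $v_i$ to depth $\rho_i$ in $G^{j_i}$, using only previously undiscovered vertices. Give up if it finds more than $2m_i$ vertices, or none at depth $\rho_i$. Otherwise choose $v_{i+1}$ uniformly among the vertices at depth $\rho_i$. These have not been processed.

Call the run *successful* if it completes $s$ rounds and $|v_{i+1}-v_i|^d>2^{b_i-1}$ whenever $b_i\ge1$. By Lemma 13, the probability of success is at most $\prod_iC(2^{j_i}m_i)^C2^{-\kappa b_i}$.

Suppose now that $F(b)$ occurs, fix a corresponding geodesic, and assume $v_0=u_0,\dots,v_i=u_i$. All vertices found before round $i$ lie in $B(o,t_i)$, so the rest of the geodesic is undiscovered. Round $i$ therefore finds a subset of $U(u_i)$ which contains $u_{i+1}$ at depth $\rho_i$. It follows that, given the graph, the run follows the trace and succeeds with probability at least $\prod_i(2m_i)^{-1}$. Hence

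$$
\mathbb P_{\{o\}}(F(b))\le\prod_{i<s}C(2^{j_i}m_i)^C\,2^{-\kappa b_i}.\tag{8}
$$

**Second estimate: prescribing the trace.** For each $j$, distribute the indices of height $j$ cyclically into three groups. Two centres in one group are at distance at least $3(r+2j)$, so their regions are at distance at least $r$. Each group thus satisfies an event $E$ as in Proposition 7.

Give each group of height $j$ the exponent $1/(3(j+1)(j+2))$. These exponents sum to at most one. The $\mathbb P_X$-probability that all groups satisfy their events is therefore at most the product of the individual probabilities raised to these exponents. As $(2^jm)^\eta/(j+2)^2\ge c(2^jm)^{\eta/2}$, this product is at most $\prod_iC\exp(-c(2^{j_i}m_i)^{\eta/2})$. Integrating over $u_1,\dots,u_{s-1}$ by Mecke's formula gives

$$
\mathbb P_{\{o\}}(F(b))\le\prod_{i<s}C2^{b_i}\exp\big(-c(2^{j_i}m_i)^{\eta/2}\big).\tag{9}
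$$

**Summation over types.** By (4), (8) and (9), a trace of the given type exists with probability at most $\prod_iC\exp(-c(2^{j_i}m_i)^{\eta/2})$. Every type that occurs satisfies
$$\frac k{2r}\le\sum_i\frac{\rho_i}r\le\sum_i(1+j_i).$$
The probability in the proposition is therefore at most
$$e^{-k/(2r)}\sum_{s\ge1}\Big(\sum_{j\ge0}\sum_{m\ge r-1}Ce^{1+j}\exp\big(-c(2^jm)^{\eta/2}\big)\Big)^s.$$
The double series converges, and we choose $r$ so large that it is at most $\frac12$. ∎

*Proof of Theorem 1.* Apply Proposition 9 with $I=J$ and $k=\lceil4r\ell\rceil$. By Mecke's formula, with probability at least $1-1/n$ every vertex either has eccentricity less than $k$ or is within distance $k$ of a hub. Together with Lemma 5 this gives $\operatorname{diam}G_n\le2k+C\log\ell$. ∎

## 6. Proof of the limit theorem

### 6.1. The decay rate in the limit model

Let $\mathcal C$ be the component of $o$ in $G_\infty$. If $\mathcal C$ has $m+1\ge2$ vertices and top layer $j$, then $W(\mathcal C)\le4\cdot2^jm$. Apply Proposition 7 with $s=1$ and $\rho=\infty$, and sum over $j$ and $m$. With $A=3/\eta$ we obtain, for large $k$,

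$$
\mathbb P\big(2\le|\mathcal C|<\infty,\ W(\mathcal C)>k^A\big)\le e^{-k^2}.\tag{10}
$$

Proposition 9 with $I=\lceil A\log_2k\rceil$ now gives the upper bound in

$$
e^{-Ck}\le q_k\le e^{-ck}\qquad\text{for large }k.\tag{11}
$$

For the lower bound, consider paths with $k+1$ vertices of weight at most two, whose $i$th vertex lies in the unit cube centred at $(iD,0,\dots,0)$. Choose the constant $D$ so that non-consecutive vertices are adjacent with probability at most $\frac12$. These probabilities sum to at most $Ck$, and $N_\infty\le Ck$ by Lemma 13. Hence $\psi_\infty\ge e^{-Ck}$ on such paths.

**Lemma 10.** *There is $k_*$ such that the following holds for all $k_1,\dots,k_h\ge k_*$ with sum $K$. With probability at least $K^{-Ch}\prod_iq_{k_i}$, we have $\operatorname{ecc}(o)\ge K$ and $W(\mathcal C)\le K^A$, and $\mathcal C$ has spatial diameter at most $K^C\exp(\max_ik_i^{3/2})$.*

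*Proof.* Let $\mathcal H_k$ be the set of finite rooted graphs with root eccentricity at least $k$, total weight at most $k^A$ and spatial diameter at most $\exp(k^{3/2})$. By Lemma 13, the probability that $\mathcal C$ meets the weight condition but violates the last one is at most $k^C\exp(-ck^{3/2})$. Together with (10) and (11), this gives $\mathbb P(\mathcal C\in\mathcal H_k)\ge q_k/2$ for $k\ge k_*$.

Take $H_i\in\mathcal H_{k_i}$ and a vertex $y_i$ of $H_i$ farthest from its root. Let $\xi_1,\dots,\xi_{h-1}$ range over a ball of volume $K^{3A}$ centred at the origin. Successively translate $H_{i+1}$ so that its root lies at displacement $\xi_i$ from $y_i$, and join this root to $y_i$. The resulting graph $H$ has the required properties.

The functional $N_\infty$ is subadditive, and each new edge has probability at least $cK^{-3A\delta}$. Hence
$$\psi_\infty(H)\ge\big(cK^{-3A\delta}\big)^{h-1}\Big(1-\sum p_\infty(u,v)\Big)\prod_i\psi_\infty(H_i),$$
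where the sum is over pairs of vertices in different pieces. By Lemma 13, the average of this sum over the $\xi_i$ is at most $CK^{2A}/K^{3A}\le\frac12$, if $k_*$ is large.

The pieces and displacements can be recovered from $H$ and the list of new edges. These edges are bridges, and $H$ has at most $K^A$ bridges. So each $H$ arises in at most $K^{Ah}$ ways. The change of variables has Jacobian one, and integration gives the claim. ∎

*Proof of Theorem 2(a).* Put $g_k=-\log q_k$. By Lemma 10, $g_{k+l}\le g_k+g_l+C\log(k+l)$ whenever $k/2\le l\le2k$, after enlarging $C$ to cover finitely many small pairs. By a theorem of de Bruijn and Erdős [5], such an inequality implies that $g_k/k$ converges, provided the error term $e(k+l)$ is increasing with $\sum_ke(k)/k^2<\infty$. By (11) the limit is positive and finite. ∎

### 6.2. Appendages have thin cross-sections

We return to the torus. Let $M$ be a fixed power of $\ell$ with $M\ge\ell^{A+1}$ and $M\ge\ell^38^J$.

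**Lemma 11.** *There is a deterministic family of at most $n^C$ subsets of $\mathbb T_n$, each of volume at most $\ell^C$, such that whp every graph ball of total weight at most $M$ is located in one of them.*

*Proof.* Run a breadth-first search from a given vertex, and stop when the total weight found exceeds $M$. Call a discovery edge $e$ *long* if $z_e=|e|^d\ge M^{8/\kappa}$, and let $\Sigma$ be the sum of $\log z_e$ over the long edges. At most $M$ vertices are processed, each of weight at most $M$. Lemma 13 and the exponential formula for Poisson processes give
$$\mathbb E\,e^{\kappa\Sigma/2}\le\exp\big(M\cdot CM^2\cdot M^{-4}\big)\le e.$$
By Markov's inequality and Mecke's formula, whp $\Sigma\le4\ell/\kappa$ for every starting vertex.

Cut the search tree of a ball at its long edges. This leaves at most $C\ell$ pieces, each within spatial distance $M^C$ of its first vertex. It suffices to count the possible lists of $1$-cubes containing these first vertices.

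There are at most $Cn$ choices for the cube of the root. There are at most $e^{C\ell}$ choices for the plane tree formed by the pieces, together with the positive integers $\lceil\log z_e\rceil$, since these sum to at most $C\ell$. Given these data and the cube of the parent piece, a piece entered through $e$ has at most $CM^dz_e\le z_e^C$ possible cubes. The total is at most $n^C$. For each list, take the $M^C$-neighbourhood of its cubes. ∎

**Lemma 12.** *Fix $a>0$ and let $k=k(n)\ge a\ell$. Whp, every vertex $u$ with $B(u,k)\subset G^J$ and $W(B(u,k))\le M$ satisfies $|S(u,t)|\le\sqrt\ell$ for some $t\in[k-a\ell,k]$.*

*Proof.* In this proof we use Definition 8 with $r=\lceil\ell^\beta\rceil$, where $\beta=\eta/40$. Suppose that $u$ violates the claim. As $2J+2\le r$, every $v\in B(u,k-2r)$ has height at most $J$, and
$$B(v,r)\subset U(v)\subset B(v,2r-2).$$
Moreover $|U(v)|\ge r+1$, because the component of $u$ has more than $r$ vertices.

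Choose at least $a\ell/(30r)$ radii $t\in[k-a\ell,k-10r]$, spaced at least $20r$ apart. For each of them we select vertices as follows.

- If some $v$ within distance $3r$ of $S(u,t)$ has $|B(v,r)|>\ell^{1/16}$, select one such $v$.
- Otherwise $|B(v,4r)|\le\ell^{1/4}$ for all $v\in S(u,t)$. Since $|S(u,t)|>\sqrt\ell$, we can greedily select at least $\ell^{1/4}$ vertices of this sphere at mutual distance more than $4r$.

Put $m(v)=|U(v)|-1$. In both cases the sum of $m(v)^\eta$ over the vertices selected for $t$ is at least $c\ell^{\eta/16}$. Any two selected vertices are more than $4r$ apart, so their regions are at distance at least three.

There are only $J+1=O(\log\ell)$ possible heights. Hence there are selected vertices $u_1,\dots,u_s$ of a common height such that, with $m_i=m(u_i)$,
$$m_i\ge r\qquad\text{and}\qquad\sum_im_i^\eta\ge\ell^{1+\beta}.$$
They satisfy the event of Proposition 7 with $X_i=\{u_i\}$. Whp they also lie in one of the sets of Lemma 11. By Mecke's formula, the probability that such vertices exist in one of these sets is at most
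$$n^C(J+1)\,e^{-c\ell^{1+\beta}/2}\sum_{s\ge1}\Big(\ell^C\sum_{m\ge r}Ce^{-cm^\eta/2}\Big)^s,$$
which tends to zero. ∎

### 6.3. The upper bound in Theorem 2(b)

Fix $a>0$, and put $k=\lceil(1/\mu+3a)\ell\rceil$ and $k'=\lceil(1/\mu+a)\ell\rceil$. We show that whp no vertex $u$ satisfies

$$
\operatorname{ecc}(u)>k\qquad\text{and}\qquad B(u,k+1)\subset G^J.\tag{12}
$$

By Lemma 5 this implies $\operatorname{diam}G_n\le2k+2+C\log\ell$, which suffices as $a$ is arbitrary.

By Lemma 14 with $m=\ell^24^J$, whp every $u$ as in (12) has $W(B(u,k))\le M$. Take $t$ from Lemma 12, and let $H$ be the graph induced on $B(u,t-1)$, rooted at $u$. It has root eccentricity at least $k'$ and total weight at most $M$. Whp it is also *regular* in the sense of Lemma 15. Let $\mathcal H$ be the set of graphs with these three properties.

The outside neighbours of $H$ form the sphere $S(u,t)$, so there are at most $\sqrt\ell$ of them. As $N_n(H)\le CM$, the expected number of such rooted induced subgraphs is at most

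$$
e\,(CM)^{\sqrt\ell}\;n\int_{\mathcal H}\psi_n(H)\,dH=n^{1+o(1)}\int_{\mathcal H}\psi_n(H)\,dH.\tag{13}
$$

The integral is the probability that the component of an added vertex belongs to $\mathcal H$. We compare it with $q_{k'}$.

Put $\Delta=n^{1/d}/M^2$. Explore the component, stopping if its weight exceeds $M$, and count the edges of length at least $\Delta$. Given the past, each step contributes Poisson or Bernoulli variables. By (1) and Lemma 13, the sum of all their conditional means is at most $n^{-\kappa/2}$. The count $Y$ therefore satisfies $\mathbb E\,n^{\kappa Y/2}\le e$. Graphs with more than $4/\kappa$ such edges thus contribute $O(n^{-2})$ to the integral.

Identify the torus with a cube in $\mathbb R^d$. For each remaining $H$, a proportion at least $1-2d/M\ge\frac12$ of its translates has all vertices at distance at least $\Delta$ from the boundary. For these translates Lemma 15(a) gives $\psi_n\le M^C\psi_\infty$. Integrating also over the position of the root, we obtain
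$$\int_{\mathcal H}\psi_n(H)\,dH\le2M^Cq_{k'}+O(n^{-2}).$$
Since $q_{k'}=n^{-1-a\mu+o(1)}$, the expression (13) tends to zero. ∎

### 6.4. The lower bound in Theorem 2(b)

Fix $a\in(0,1/\mu)$. Apply Lemma 10 with all $k_i=\lceil\sqrt\ell\rceil$ and $h=\lfloor(1/\mu-a)\ell/k_1\rfloor$. We obtain a family $\mathcal H$ of rooted graphs with root eccentricity at least $K=(1/\mu-a+o(1))\ell$, total weight at most $M$ and spatial diameter $n^{o(1)}$. By Theorem 2(a) and Lemma 15(b),
$$\int_{\mathcal H}\psi_n(H)\,dH\ge n^{-1+a\mu+o(1)}.$$

For $H\in\mathcal H$, let $y$ be the lightest of the vertices farthest from the root. Call an induced copy of $H$ in $G_n$ *pendant* if exactly one edge leaves it, and this edge joins $y$ to a vertex $z$ with $w_z\in[2M,4M]$ and $|y-z|^d\le M^3$. Pendant copies have density $\psi_n(H)\chi(H)$ per unit volume, where
$$\chi(H)=\int p_n(y,z)\prod_{u\in H\setminus\{y\}}(1-p_n(u,z))\,\nu_n(dz)$$
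and the integral is over the permitted $z$. By Lemma 13, the average of $\sum_up_n(u,z)$ over these $z$ is at most $C/M$. Hence $\chi(H)\ge M^{-C}$.

Take order $n^{1-a\mu/2}$ unit cubes at mutual distance at least $D=n^{a\mu/(2d)}$. Let $Z_Q$ be the number of pendant copies rooted in the cube $Q$, and let $Z=\sum_QZ_Q$. Then $\mathbb EZ\ge n^{a\mu/2+o(1)}$.

Suppose that $H$ and $H'$ are rooted in different cubes $Q$ and $Q'$. Every point of space is at distance at least $D/3$ from $H$ or from $H'$. By Lemma 13, uniformly in $H$ and $H'$,
$$N_n(H\cup H')\ge N_n(H)+N_n(H')-o(1).$$
Mecke's formula thus gives $\mathbb E[Z_QZ_{Q'}]\le(1+o(1))\,\mathbb EZ_Q\,\mathbb EZ_{Q'}$.

A pendant copy is the component of its root among the vertices of weight at most $M$, so it is determined by its root. Hence $Z_Q$ is at most the number of vertices in $Q$. It follows that $\sum_Q\mathbb EZ_Q^2\le\ell\,\mathbb EZ+o(1)$, and that whp $\max_QZ_Q\le\ell$. By Chebyshev's inequality $Z/\mathbb EZ\to1$ in probability, so whp there are pendant copies rooted in two different cubes.

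Both copies are attached to hubs, so by Lemma 5 they lie in one component. They are disjoint, and a path between their roots spends at least $K$ steps in each. Hence whp $\operatorname{diam}G_n\ge2K$. As $a$ is arbitrary, this completes the proof of Theorem 2. ∎

## 7. Appendix: Auxiliary lemmas

**Lemma 13.** *For every vertex $u$, every weight $w_v$ and every $z>0$,*
$$\int p_n(u,v)\,dx_v\le Cw_uw_v,\qquad\int p_n(u,v)\,\nu_n(dv)\le Cw_u,$$
$$\int_{|u-v|^d\ge z}p_n(u,v)\,\nu_n(dv)\le Cw_u^2z^{-\kappa}.$$
*In particular, suppose that a round of an exploration processes at most $2m$ vertices, all in $G^j$. Given the past, it produces a discovery edge of length at least $2^{(b-1)/d}/(2m)$ with probability at most $C(2^jm)^C2^{-\kappa b}$.*

*Proof.* As $\sigma\le1$, we have $p_n(u,v)\le C\big(1\wedge(w_uw_v/|u-v|^d)^\delta\big)$. The integral of this bound over positions with $|u-v|^d\ge z$ is at most
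$$Cw_uw_v\,(1\wedge w_uw_v/z)^{\delta-1}.$$
This is bounded both by $Cw_uw_v$ and by $C(w_uw_v)^{1+\kappa}z^{-\kappa}$. Since $1+\kappa<\tau-1<2$, we can integrate over $w_v$. The last assertion follows by a union bound over the processed vertices. ∎

The next lemma is in the spirit of the bulk lemma of [4] and the cover expansion of [14].

**Lemma 14.** *Let $8^j\le n$ and $\rho\in\mathbb N\cup\{\infty\}$. Let $U$ be the set of vertices within distance $\rho$, in the graph $G^j$, of a given subset of $X$. Then*
$$\mathbb P_X\big(|U\setminus X|\ge m,\ U\text{ has no neighbour in }L_{j+1}\big)\le2\exp(-cm4^{-j}).$$

*Proof.* Explore $U$ breadth-first, and *open* each $1$-cube when it is first reached, by revealing all vertices of $G^j$ in it. When processing a vertex, first reveal its edges to added vertices and to vertices in open cubes, and open the cubes of its added neighbours. Then go through the unopened cubes one by one, ask whether each contains a Poisson neighbour, and open it if so.

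Given the past, the Poisson vertices in an unopened cube form a Poisson process of total mass at most one. A Poisson variable conditioned to be positive is stochastically dominated by one plus an unconditioned copy. So the numbers of Poisson vertices in successively opened cubes are dominated by independent copies of $1+\mathrm{Poisson}(1)$. Every open cube meets $U$. By the exponential Markov inequality, the probability that $|U\setminus X|\ge m$ while $U$ meets at most $m/10$ cubes is at most $e^{-m+em/10}\le e^{-m/2}$.

Now condition on $G^j$, and suppose that $U$ meets more than $m/10$ cubes. Choose one vertex of $U$ in each. The numbers of their Poisson neighbours in $L_{j+1}$, within their own cubes, are independent Poisson variables with means at least $c2^{-(\tau-1)j}\ge c4^{-j}$. They all vanish with probability at most $\exp(-cm4^{-j})$. ∎

Finally we compare $G_n$ with its limit model. Recall that $\Delta=n^{1/d}/M^2$, and identify $\mathbb T_n$ with a cube centred at the origin. In a standard model we call every graph $H$ *regular*. In the hyperbolic model we call $H$ regular if any two of its vertices at spatial distance less than $n^{-1/2}$ are adjacent.

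**Lemma 15.** *Let $W(H)\le M$, and let all vertices of $H$ be at distance at least $\Delta$ from the boundary of the cube.*

*(a) If $H$ is regular and has at most $4/\kappa$ edges of torus length at least $\Delta$, then $\psi_n(H)\le M^C\psi_\infty(H)$.*

*(b) If $H$ has spatial diameter less than $\Delta$, then $\psi_n(H)\ge c\,\psi_\infty(H)$.*

*Moreover, whp all induced subgraphs of $G_n$ of total weight at most $M$ are regular.*

*Proof.* Consider first a standard model. Setting the connection probabilities to zero at distances at least $\Delta$ changes $N_n(H)$ and $N_\infty(H)$ by $o(1)$, by Lemma 13, and makes them equal. Pairs at torus distance less than $\Delta$ have the same Euclidean distance, and so contribute equal factors to (3). This proves (b).

For (a), there are at most $M^2$ other pairs, and their Euclidean distances lie between $\Delta$ and $Cn^{1/d}$. For a non-edge among them, $1-p_\infty\ge1-n^{-1/2}$. For an edge, (1) gives $p_n\le CM^{2d\delta}p_\infty$. This proves (a).

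In the hyperbolic model, for points with radii $r$ and $r'$,
$$f_n(w)=2\alpha w^{-2\alpha-1}\frac{1-e^{-2\alpha r}}{(1-e^{-\alpha R})^2},\qquad\cosh d_H=\cosh(r-r')+2\sinh r\,\sinh r'\,\sin^2\frac{\pi|u-v|}n .$$
These formulas give (1); note that both sides of its second line are of order one if $r\wedge r'<1$.

Now let the weights be at most $n^{1/10}$ and let $|u-v|<\Delta$. Then $f_n/f_\infty=1+O(M^{-4})$, and
$$e^{d_H-R}=\big(1+O(M^{-4})\big)\Big(\frac{\pi|u-v|}{\lambda w_uw_v}\Big)^2+y,\qquad0\le y\le Cn^{-9/5}.$$
There are two cases.

- If $|u-v|\ge n^{-1/2}$, then $p_n/p_\infty$ and $(1-p_n)/(1-p_\infty)$ are both $1+O(M^{-4})$.
- If $|u-v|<n^{-1/2}$, the first ratio is still $1+O(M^{-4})$ and the second is at least $1-O(M^{-4})$. Moreover $1-p_n\le Cn^{-\delta/2}$.

Vertices of weight above $n^{1/10}$ contribute $o(1)$ to $N_n(H)$ and $N_\infty(H)$, so again $N_n(H)=N_\infty(H)+o(1)$. There are at most $M^2$ factors in the products in (3), and (a) and (b) follow as before.

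Finally, the expected number of non-adjacent pairs with weights at most $M$ and distance less than $n^{-1/2}$ is at most $Cn^{1-1/2-\delta/2}$, which tends to zero. ∎
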